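\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Nonlinear dynamical models from coarsely sampled time series with unknown noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a linear method that identifies a polynomial system of ordinary differential equations from one chaotic time series of length $N$. The sampling time is fixed and may be large, and the noise has any size and an unknown law. For every stationary series of positive entropy from the 27-parameter quadratic model in three dimensions, and for almost every sampling time, we prove that the method finds exactly the nonzero terms with probability tending to one. It estimates the ratios of the coefficients at the optimal rate $N^{-1/2}$. A second step recovers their common factor consistently.
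\end{abstract}

\maketitle

\section{Introduction}

An observer of a chaotic system seldom controls the quality of the record. The instrument fixes the sampling time $T$, and it adds a noise whose law is poorly known. What the observer can do is wait and collect more samples. Is a long record enough to recover the differential equations, and how long must it be?

Fullana \cite{fullana} treated this problem for quadratic models with 27 coefficients. His procedure, related to multiple shooting \cite{baake}, integrates the model over short windows, fits it by a variational method, and discards small or unreliable coefficients. The evidence for it is numerical, and the reported estimates are displaced at high noise: a Lorenz coefficient equal to $-10$ is found near $-10.7$, and a R\"ossler coefficient equal to $0.3$ near $0.44$.

Later methods use sparse regression \cite{sindy}, and some of them have convergence proofs. These proofs need the sampling time to go to zero. This is so for the weak formulation \cite{wsindy} and for instrumental variables \cite{kuang,waives}. For example, Kuang and Lin \cite{kuang} bound the error for a signal with $r$ derivatives by a multiple of
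\[
T^{(r-1)/(2r+1)}+\big(NT^{2r/(2r+1)}\big)^{-1/2},
\]
and the first term does not decrease with $N$. At a fixed step, maximum likelihood is consistent for certain uniformly hyperbolic families with a specified noise model \cite{mcgoff}, a result that gives no rate. Invariant measures in delay coordinates have been used on slowly sampled data, with uniqueness theorems for the noiseless problem \cite{botvinick}.

In this paper we keep both $T$ and the noise fixed. We show that one singular vector of an explicit matrix gives the coefficients of Fullana's model, up to a common factor, with an error of order $N^{-1/2}$. The computation needs no initial guess, no integration of the model and no knowledge of the noise law. The proof assumes neither uniform hyperbolicity nor mixing: in three dimensions, positive entropy is enough. To our knowledge no earlier method has a proved rate under these conditions. The common factor is the unit of time. It is obtained at the same rate when one nonzero coefficient is known, and otherwise we estimate it consistently, without a rate.

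The starting point is the moment equations that express stationarity. Hansen and Scheinkman \cite{hansen} introduced them for exactly observed Markov processes, where they too leave the unit of time free. We test these equations only on products of distinct samples, which removes the noise as instrumental variables do. The main work is to show that this restricted family still identifies the model, and that coarse sampling does not slow its convergence.

\section{Identification Method}

The series is generated by
\begin{equation}
\frac{dA}{dt}=f(A),\qquad A(t)\in\R^m,
\end{equation}
where $f$ belongs to the space $\mathcal V$ of polynomial vector fields of degree at most $d$, with $d\ge1$. We identify a field with its vector of coefficients, so that $\mathcal V=\R^n$ with $n=m\binom{m+d}{d}$. The coefficient vector of $f$ is $\alpha$, and its flow is $\phi^t$.

The series is stationary: $A(0)$ is drawn from an ergodic invariant probability $\mu$ with compact support $K$. We make two assumptions.
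\begin{itemize}
\item[(H1)] Zero is a simple Lyapunov exponent of $\mu$.
\item[(H2)] No nonzero polynomial of degree at most $d$ vanishes on $K$.
\end{itemize}
Without (H2) one could add such a polynomial to a component of $f$ and leave the data unchanged. Section~\ref{sec:app} shows that both assumptions hold for every chaotic measure when $m=3$.

The observed data are
\begin{equation}\label{data}
D_k=A(kT)+\varepsilon_k,\qquad k=0,1,2,\dots
\end{equation}
The $\varepsilon_k$ are independent, identically distributed and independent of $A(0)$, with $\E\varepsilon_k=0$ and $\E|\varepsilon_k|^{2d}<\infty$. Their law is otherwise arbitrary and unknown. It acts on $\mathcal V$ through
\[
(Gg)(x)=\E\,g(x+\varepsilon_0).
\]
The map $G-I$ lowers the degree by at least two. Hence $G$ is invertible, and for $d=2$ it changes only the constant term.

A \emph{test sequence} is a sequence $\eta=(\eta_0,\eta_1,\dots)$ in $\R^m$ with $|\eta_j|\le2^{-j}$. We draw it at random, with each $\eta_j$ independent and uniform in its ball. For $g\in\mathcal V$ and a sequence $y=(y_0,y_1,\dots)$ in $\R^m$, put
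\begin{equation}\label{psi}
\Psi_\eta(g;y)=\sum_{j\ge0}\big(\eta_j\cdot g(y_j)\big)\prod_{i\ne j}(1+\eta_i\cdot y_i).
\end{equation}
This is the derivative of $\prod_j(1+\eta_j\cdot y_j)$ when every $y_j$ moves with velocity $g(y_j)$. It is linear in $g$. We write $\Psi^J_\eta$ for the same expression with all indices at most $J$.

The procedure is as follows. Draw $p\ge n-1$ independent test sequences $\eta^1,\dots,\eta^p$ and set $J=\lceil\log_2N\rceil$. From $N+J$ samples form the $p\times n$ matrix $\widehat M$ defined by
\begin{equation}\label{matrix}
(\widehat Mg)_l=\frac1N\sum_{k=0}^{N-1}\Psi^J_{\eta^l}(g;D_k,\dots,D_{k+J}).
\end{equation}
Let $\widehat\theta$ minimize $|\widehat Mg|$ over unit vectors $g$. Building the matrix takes $O(pnN\log N)$ operations, and $\widehat\theta$ is its last right singular vector.

\begin{theorem}\label{main}
Assume (H1) and (H2), and let $\theta=G^{-1}f/|G^{-1}f|$. For almost every $T>0$ and almost every choice of the test sequences,
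\[
\min_\pm|\widehat\theta\pm\theta|=O_P(N^{-1/2}),
\]
and the left side tends to zero almost surely. The exceptional set does not depend on the noise law.
\end{theorem}

Here $O_P(N^{-1/2})$ means that $\sqrt N$ times the error is bounded in probability. The proof has four steps. The first two identify the kernel of the limiting matrix, and the last two bound the errors due to sampling and to noise. Constants denoted by $C$ do not depend on $N$ or $J$.

We begin with continuous time. For lags $s\in[0,\infty)^r$ and coordinates $i\in\{1,\dots,m\}^r$, define a linear form on $\mathcal V$ by
\[
b_{s,i}(g)=\int\sum_{q=1}^r g_{i_q}(\phi^{s_q}x)\prod_{q'\ne q}(\phi^{s_{q'}}x)_{i_{q'}}\,d\mu(x).
\]
The use of Oseledets' theorem in the next proof is the one found in work on centralizers of flows \cite{bonomo,leguil}.

\begin{lemma}\label{rigid}
The common kernel of the forms $b_{s,i}$, over all $r$, $s$ and $i$, is the line $\R f$.
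\end{lemma}

\begin{proof}
The integral of $\prod_q(\phi^{s_q+t}x)_{i_q}$ does not depend on $t$. Differentiating at $t=0$ gives $b_{s,i}(f)=0$.

Conversely, let $g$ lie in the kernel and fix $t\ge0$. Taking every $s_q$ equal to $0$ or to $t$, we obtain
\[
\int\big[g(x)\cdot\nabla_xh(x,y)+g(y)\cdot\nabla_yh(x,y)\big]_{y=\phi^tx}\,d\mu(x)=0
\]
for every monomial $h$. By polynomial approximation this holds for every $h$ of class $C^1$ near $K\times K$. Choose $h=w(x)(y-\phi^tx)_a$, with $w$ an arbitrary polynomial and $a$ an arbitrary coordinate. The identity becomes
\[
\int w(x)\big[g(\phi^tx)-D\phi^t(x)g(x)\big]_a\,d\mu(x)=0 .
\]
By continuity,
\begin{equation}\label{commute}
D\phi^t(x)g(x)=g(\phi^tx)\qquad(x\in K).
\end{equation}
This holds for $t\ge0$, and so by inversion for all real $t$.

The right side of \eqref{commute} is bounded in both directions of time. Therefore $g(x)$ lies in the Oseledets space of exponent zero for almost every $x$, and so does $f(x)$. Moreover $f\ne0$ almost everywhere, since otherwise ergodicity would make $\mu$ a point mass, against (H2). By (H1), $g=c\,f$ almost everywhere for a scalar function $c$. By \eqref{commute}, $c$ is invariant, hence constant. Thus $g-cf$ vanishes on $K$, and (H2) gives $g=cf$.
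\end{proof}

That proof uses coincident lags, where the noise would create a bias, and lags that are not multiples of $T$. Neither kind occurs in \eqref{matrix}. We remove both by analytic continuation in $T$. Put
\[
B_T(\eta,g)=\int\Psi_\eta(g;x,\phi^Tx,\phi^{2T}x,\dots)\,d\mu(x),
\]
and let $B_T$ also denote the matrix with rows $B_T(\eta^l,\cdot)$, $l=1,\dots,p$.

\begin{lemma}\label{rank}
There is a set $Z\subset(0,\infty)$, finite in each bounded interval, such that for $T\notin Z$ the kernel of $B_T$ is $\R f$ for almost every choice of the test sequences.
\end{lemma}

\begin{proof}
By Lemma~\ref{rigid} we can choose $n-1$ linearly independent forms $b_{s^l,i^l}$. Fix a nonzero minor of order $n-1$ of their matrix. It is continuous in the lags, so we may perturb them until the entries of each $s^l$ are rational and distinct. Then $s^l=T_0\,j^l$, where $T_0>0$ and each $j^l$ is a vector of distinct nonnegative integers.

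Let $\Delta(T)$ be the same minor for the forms $b_{Tj^l,i^l}$. Since $f$ is polynomial and $K$ is compact and invariant, the maps $t\mapsto\phi^tx$, $x\in K$, extend holomorphically to a common strip around the real axis, with a common bound. So $\Delta$ is analytic on all of $\R$, and $\Delta(T_0)\ne0$. Let $Z$ be its set of positive zeros.

Fix $T\notin Z$ and $g\notin\R f$. Then $b_{Tj,i}(g)\ne0$ for one of the pairs $(j,i)=(j^l,i^l)$. Because the entries of $j$ are distinct, this number is the coefficient of the monomial $\prod_q(\eta_{j_q})_{i_q}$ in $B_T(\eta,g)$. Hence $B_T(\eta^\circ,g)\ne0$ for some finitely supported test sequence $\eta^\circ$.

Changing the entries of a test sequence beyond index $J$ changes $B_T(\eta,g)$ by $O(2^{-J})$. For large $J$, and for every value of those entries, $B_T(\eta,g)$ is therefore a nonzero polynomial in $\eta_0,\dots,\eta_J$. It follows that $B_T(\eta,g)\ne0$ for almost every $\eta$.

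Every row of $B_T$ vanishes on $f$, by invariance of $\mu$. Now draw the rows one at a time. While their kernel is larger than $\R f$, pick in it some $g\notin\R f$. The next row is almost surely nonzero on $g$, so the dimension of the kernel drops by one. After $n-1$ rows the kernel is $\R f$.
\end{proof}

We turn to the error due to sampling. Fix $\eta$, write $\mathcal L$ for the derivative along the flow, and set
\[
U_s(x)=\prod_{j\ge0}(1+\eta_j\cdot\phi^{js}x),\qquad
u_s(x)=\mathcal LU_s(x)=\Psi_\eta(f;x,\phi^sx,\dots).
\]
The time integral of $u_T$ along an orbit is bounded. Its sampled sums need not be, because sampling folds the frequencies $2\pi q/T$ onto zero. The next lemma shows that this effect is typically of size $\sqrt N$. Estimates at almost every frequency are known for a fixed stationary sequence \cite{peligrad}. Here we must control all the folded frequencies together, for an observable that itself depends on $T$.

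\begin{lemma}\label{alias}
For every $\eta$ and almost every $T>0$,
\[
\sup_{N\ge1}\frac1N\int\Big|\sum_{k=0}^{N-1}u_T(\phi^{kT}x)\Big|^2d\mu(x)<\infty .
\]
\end{lemma}

\begin{proof}
It suffices to treat $T$ in a compact interval $I=[T_1,T_2]$ with $0<T_1<T_2$. Every time derivative of $\phi^tx$ is bounded on $K$, and $\sum_jj2^{-j}<\infty$. Hence $\mathcal L^rU_s$ and $\mathcal L^r\partial_sU_s$ are bounded on $I\times K$ for $r\le3$.

For a real $V\in L^2(\mu)$, let $\sigma_V$ be its spectral measure, defined by $\int V\cdot(V\circ\phi^t)\,d\mu=\int e^{i\omega t}d\sigma_V(\omega)$. Applying $\mathcal L$ to $V$ multiplies $\sigma_V$ by $\omega^2$. So the measure
\[
\sigma=\int_I(\sigma_{U_s}+\sigma_{\partial_sU_s})\,ds
\]
satisfies $\int(1+\omega^6)\,d\sigma<\infty$.

Apply the Sobolev inequality $|F(T)|^2\le C\int_I(|F|^2+|F'|^2)\,ds$ to $F(s)=\sum_{k<N}u_s(\phi^{kT}x)$, and integrate in $x$. This gives
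\begin{equation}\label{fejer}
\frac1N\int\Big|\sum_{k<N}u_T\circ\phi^{kT}\Big|^2d\mu
\le C\int\omega^2\,\frac{\sin^2(N\omega T/2)}{N\sin^2(\omega T/2)}\,d\sigma(\omega).
\end{equation}
Divide the frequency axis into the cells $|\omega T-2\pi q|\le\pi$, $q\in\mathbb Z$. On the cell $q$, the fraction in \eqref{fejer} is at most $\kappa_N(\omega T-2\pi q)$, where
\[
\kappa_N(w)=\min\Big(N,\frac{\pi^2}{Nw^2}\Big),\qquad\int_\R\kappa_N=4\pi .
\]
The cell $q=0$ contributes at most $\pi^2\sigma(\R)/(NT^2)$ to the integral.

For $q\ne0$ the cell lies in $\{|\omega|\ge\pi|q|/T_2\}$. Let $\rho_q$ be the restriction of $\omega^2\sigma$ to this set. It does not depend on $T$, and its mass is at most $Cq^{-4}$. Let
\[
\rho_q^*(\omega)=\sup_{h>0}\frac{\rho_q([\omega-h,\omega+h])}{2h}
\]
be its maximal function. Since $\kappa_N$ is even and nonincreasing in $|w|$, the cell $q$ contributes at most $(4\pi/T)\,\rho_q^*(2\pi q/T)$, for every $N$.

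By the Hardy--Littlewood inequality, $\rho_q^*$ is finite almost everywhere, and it exceeds $q^{-2}$ on a set of length at most $Cq^{-2}$. On $I$, the map $T\mapsto2\pi q/T$ has a derivative of modulus at least $2\pi/T_2^2$. Therefore
\[
\mathrm{Leb}\{T\in I:\rho_q^*(2\pi q/T)>q^{-2}\}\le Cq^{-2}.
\]
By the Borel--Cantelli lemma, $\sum_{q\ne0}\rho_q^*(2\pi q/T)$ is finite for almost every $T\in I$. For these $T$, \eqref{fejer} is bounded in $N$.
\end{proof}

The last step concerns the noise. The samples in each term of \eqref{psi} are distinct, so they are independent once $A(0)$ is given. This yields the exact identity
\begin{equation}\label{unbiased}
\E\big[\Psi^J_\eta(g;D_k,\dots,D_{k+J})\,\big|\,A(0)\big]
=\Psi^J_\eta\big(Gg;A(kT),\dots,A((k+J)T)\big).
\end{equation}

\begin{lemma}\label{noise}
For fixed $g$, the conditional variance of $(\widehat Mg)_l$ given $A(0)$ is at most $C/N$. If $\phi^T$ is ergodic for $\mu$, then $\widehat M\to B_TG$ almost surely.
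\end{lemma}

\begin{proof}
Condition on $A(0)$ and write $\|\cdot\|$ for the conditional $L^2$ norm. Uniformly in $A(0)\in K$ and in $k$,
\[
\|1+\eta_j\cdot D_k\|^2\le1+C2^{-j},\qquad
\|\eta_j\cdot D_k\|+\|\eta_j\cdot g(D_k)\|\le C2^{-j}.
\]
By independence, every product of factors $1+\eta_j\cdot D_{k+j}$ with distinct $j$ has norm at most $C$. The same bound then holds for \eqref{psi} with its indices restricted to any finite set.

Replace one variable $\varepsilon_a$ by an independent copy, and let $D'_a$ be the new sample. The term $k$ of \eqref{matrix} changes only if $j=a-k$ lies in $[0,J]$. The change is $\eta_j\cdot(g(D_a)-g(D_a'))$ times the product with index $j$ omitted, plus $\eta_j\cdot(D_a-D_a')$ times the expression \eqref{psi} with index $j$ omitted. Its norm is at most $C2^{-j}$. The whole sum over $k$ thus changes by at most $C$ in norm. The Efron--Stein inequality bounds its variance by $C(N+J)$, which proves the first claim.

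The same estimates give $\|\Psi^J_\eta-\Psi^{J-1}_\eta\|\le C2^{-J}$ along the data. So $\Psi^J_\eta$ converges in $L^2$ to a limit $\Psi_\eta$, whose mean is $B_T(\eta,Gg)$ by \eqref{unbiased}. Replacing $\Psi^J_\eta$ by this limit changes \eqref{matrix} by $O(1/N)$ in $L^2$. By Borel--Cantelli the change tends to zero almost surely. Finally, the product of an ergodic map with a Bernoulli shift is ergodic, so Birkhoff's theorem gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\phi^T$ fails to be ergodic only if the flow has an eigenfrequency $2\pi q/T$ with $q\ne0$. This excludes countably many $T$. By Fubini's theorem, for almost every $(T,\eta^1,\dots,\eta^p)$ the conclusions of Lemmas~\ref{rank}, \ref{alias} and \ref{noise} all hold. None of the excluded sets involves the noise.

The limit $M=B_TG$ has kernel $\R\theta$. Hence there is $\gamma>0$ with $|Mw|\ge\gamma|w|$ for all $w\perp\theta$. Write $\widehat\theta=c\theta+w$ with $w\perp\theta$ and $|c|\le1$. Since $|\widehat M\widehat\theta|\le|\widehat M\theta|$,
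\begin{equation}\label{gap}
\big(\gamma-\|\widehat M-M\|\big)|w|\le|\widehat Mw|\le2|\widehat M\theta|,
\end{equation}
where $\|\cdot\|$ is now the operator norm. The error in the theorem is at most $\sqrt2|w|$. It tends to zero almost surely, because $\widehat M\to M$ and $M\theta=0$.

By \eqref{unbiased} and $2^{-J}\le1/N$, the conditional mean of each entry of $\widehat MG^{-1}f$ is
\[
\frac1N\sum_{k<N}u_T(A(kT))+O(1/N),
\]
with $u_T$ built from the corresponding test sequence. Lemmas~\ref{alias} and \ref{noise} now give $\E|\widehat M\theta|^2\le C/N$. The rate follows from \eqref{gap}.
\end{proof}

It remains to fix the unit of time. Suppose that we have a unit vector $\widehat v$ with $\min_\pm|\widehat v\pm\alpha/|\alpha||\to0$ almost surely. The next section obtains it from $\widehat\theta$. Suppose also that we know bounds $R$ and $\bar t$ such that $K$ lies in the closed ball $\mathcal B$ of radius $R$ and $|\alpha|T\le\bar t$. We adapt the contrast and the identifiability argument of Gassiat, Le Corff and Leh\'ericy \cite{gassiat} for deconvolution with unknown noise.

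Fix a smooth cutoff of compact support that equals one on $\mathcal B$. Let $\phi_v^t$ be the flow of the field $v$ multiplied by this cutoff. For a probability $\nu$ on $\mathcal B$, put
\[
\Gamma(\xi,\xi')=\int e^{i\xi\cdot x+i\xi'\cdot\phi_v^tx}\,d\nu(x),\qquad
\psi_N(\xi,\xi')=\frac1N\sum_{k<N}e^{i\xi\cdot D_k+i\xi'\cdot D_{k+1}} .
\]
With $\bar D$ the sample mean, define
\begin{align*}
\mathcal F_N(v,t,\nu)={}&\int_{|\xi|,|\xi'|\le1}\big|\psi_N(\xi,\xi')\Gamma(\xi,0)\Gamma(0,\xi')-\Gamma(\xi,\xi')\psi_N(\xi,0)\psi_N(0,\xi')\big|^2d\xi\,d\xi'\\
&+\Big|\int x\,d\nu-\bar D\Big|^2+\Big|\int\phi_v^tx\,d\nu-\bar D\Big|^2 .
\end{align*}
Let $(\widehat t,\widehat\nu)$ minimize $\mathcal F_N(\widehat v,t,\nu)$ to within $1/N$, over $|t|\le\bar t$ and all $\nu$.

\begin{theorem}\label{scale}
If $\phi^T$ is ergodic and $\mu$ is not carried by one closed orbit, then $\widehat t\,\widehat v/T\to\alpha$ almost surely.
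\end{theorem}

\begin{proof}
Let $\Gamma_*$ be the characteristic function of $(x,\phi^Tx)$ under $\mu$, and $\chi$ that of the noise. Almost surely $\bar D\to\int x\,d\mu$. By the ergodic theorem, Fubini's theorem and dominated convergence, almost surely
\[
\psi_N(\xi,\xi')\to\Gamma_*(\xi,\xi')\chi(\xi)\chi(\xi')
\]
in $L^2$ of the domain of integration, and likewise with $\xi=0$ or $\xi'=0$. Since $|\Gamma|\le1$, $\mathcal F_N$ converges uniformly to a limit $\mathcal F$. This limit is continuous on the compact set of triples $(v,t,\nu)$ with $|v|=1$ and $|t|\le\bar t$, where measures carry the weak topology. It vanishes at $(\pm\alpha/|\alpha|,\pm|\alpha|T,\mu)$, with equal signs. So every limit point $(v,t,\nu)$ of $(\widehat v,\widehat t,\widehat\nu)$ has $v=\pm\alpha/|\alpha|$ and $\mathcal F(v,t,\nu)=0$.

Since $\chi\ne0$ near the origin, such a limit point satisfies
\begin{equation}\label{cross}
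\Gamma_*(\xi,\xi')\,\Gamma(\xi,0)\,\Gamma(0,\xi')=\Gamma(\xi,\xi')\,\Gamma_*(\xi,0)\,\Gamma_*(0,\xi')
\end{equation}
there. All the factors are entire, so \eqref{cross} holds for all complex arguments.

For each complex $\xi$, the function $\Gamma(\xi,\cdot)$ is not identically zero. Indeed, it is the Fourier transform of the image of the nonzero measure $e^{i\xi\cdot x}\nu$ under an injective map. The same is true of $\Gamma_*$. Given $e\in\R^m$ and $z_0\in\mathbb C$, we can thus choose $\xi'$ so that $\Gamma$ and $\Gamma_*$ are both nonzero at $(z_0e,\xi')$ and at $(0,\xi')$. Then \eqref{cross} shows that $\Gamma(ze,0)$ and $\Gamma_*(ze,0)$ vanish to the same order at $z=z_0$.

These two functions of $z$ have exponential type and equal one at zero. By Hadamard's theorem their ratio is $e^{cz}$, and $c=0$ because the means agree. So $\Gamma(\xi,0)=\Gamma_*(\xi,0)$. By symmetry $\Gamma(0,\xi')=\Gamma_*(0,\xi')$, and \eqref{cross} gives $\Gamma=\Gamma_*$.

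It follows that $\nu=\mu$ and that $\phi_v^t=\phi^T$ on $K$. Write $tv=t'\alpha$, so that $\phi_v^t=\phi^{t'}$ on $K$. If $t'\ne T$, every orbit in $K$ is closed, and by ergodicity $\mu$ is carried by one of them. This is excluded, so $tv=T\alpha$ at every limit point.
\end{proof}

Closed orbits must be excluded. On an orbit of period $P$, the fields $f$ and $(1+P/T)f$ produce the same samples.

\section{Applications and Discussion}\label{sec:app}

We first check the assumptions for chaotic systems in three dimensions. Related links between chaos and identifiability appear in \cite{tran,shumaylov}.

\begin{lemma}\label{entropy}
If $m=3$ and $\mu$ has positive entropy, then (H1) and (H2) hold for every $d$.
\end{lemma}

\begin{proof}
After a cutoff away from $K$, we may regard the flow as smooth on a torus. Choose $t>0$ such that $\phi^t$ is ergodic, and let $h>0$ be its entropy. Ruelle's inequality \cite{ruelle} bounds the entropy by the sum of the positive exponents. Applied to $\phi^t$ and to its inverse, it gives one positive and one negative exponent. The direction of $f$ gives the third exponent, which is zero. This proves (H1).

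By the theorem of Ledrappier and Young \cite{ly}, when there is a single positive exponent $\lambda$, the conditional measures on unstable manifolds have pointwise dimension $h/\lambda$ almost everywhere. This dimension is positive. Hence almost every $x$ is a limit of other points of $K$ along its unstable curve. Reversing time gives the same along its stable curve.

Suppose that a polynomial vanishes on $K$. At almost every $x$, its derivative vanishes in the unstable direction, in the stable direction and along $f(x)$. These directions span $\R^3$, so the gradient vanishes on $K$. By induction all partial derivatives vanish on $K$, and the polynomial is zero.
\end{proof}

Now take the class used in \cite{fullana}. Each of the three components of $f$ is a combination of
\[
x_1,\ x_2,\ x_3,\ x_1x_2,\ x_1x_3,\ x_2x_3,\ x_1^2,\ x_2^2,\ x_3^2,
\]
which gives 27 coefficients, numbered $\alpha_1,\dots,\alpha_{27}$ as in that paper. We run the procedure with $d=2$, so that $\widehat M$ has $n=30$ columns. The three additional columns correspond to constant terms, and they absorb the whole bias due to the noise. Let $\widehat v$ be the other 27 entries of $\widehat\theta$, normalized to unit length.

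\begin{corollary}\label{cor}
Let $\mu$ be any compactly supported ergodic measure of positive entropy for a system in this class. Let the noise have mean zero and a finite fourth moment. For almost every $T$ and almost every choice of $p\ge29$ test sequences, the following hold.
\begin{itemize}
\item[(i)] $\min_\pm|\widehat v\pm\alpha/|\alpha||=O_P(N^{-1/2})$.
\item[(ii)] With probability tending to one, $\{j:|\widehat v_j|>N^{-1/4}\}=\{j:\alpha_j\ne0\}$.
\item[(iii)] If one coefficient $\alpha_j\ne0$ is known, then $\alpha_j\widehat v/\widehat v_j=\alpha+O_P(N^{-1/2})$.
\item[(iv)] With no coefficient known, and given the bounds $R$ and $\bar t$, $\widehat t\,\widehat v/T\to\alpha$ almost surely.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma~\ref{entropy} allows us to apply Theorem~\ref{main}. The fields $G^{-1}f$ and $f$ differ by a constant, so the 27 nonconstant entries of $\theta$ are a nonzero multiple of $\alpha$. This gives (i), together with almost sure convergence. Statements (ii) and (iii) follow from (i). A closed orbit has zero entropy, so Theorem~\ref{scale} gives (iv).
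\end{proof}

Statement (ii) replaces the empirical cutoffs of \cite{fullana} by a rule that is provably correct, and it does not involve the unit of time.

For the Lorenz model with parameters $10$, $28$ and $8/3$ we can say more. Its attractor carries an ergodic physical measure of positive entropy \cite{tucker,appv}. Correlations of H\"older observables decay exponentially for this measure \cite{am}, so every $\phi^T$ is ergodic.

The observable $u_T$ is H\"older. To see this, work in a trapping ellipsoid on which $f$ has Lipschitz constant $\Lambda$. The functions $\eta_j\cdot\phi^{jT}x$ and $\eta_j\cdot f(\phi^{jT}x)$ have $C^\beta$ norm at most $C2^{-j}e^{\beta\Lambda jT}$. These norms are summable for $\beta\in(0,1]$ with $\beta\Lambda T<\log2$, so \eqref{psi} converges in $C^\beta$. Since $u_T$ has mean zero, its correlations are summable, and Lemma~\ref{alias} holds for every $T$.

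For the Lorenz attractor, Corollary~\ref{cor} therefore holds for all $T$ outside the set $Z$ of Lemma~\ref{rank}, which is finite in each bounded interval. In the usual form of the equations $\alpha_{11}=-1$, so (iii) gives the three Lorenz parameters at the rate $N^{-1/2}$.

The R\"ossler model of \cite{fullana} also belongs to the class, and its usual form has $\alpha_2=-1$. The corollary applies to each of its compactly supported ergodic measures of positive entropy. We do not prove that such a measure exists at any particular parameter value.

The rate cannot be improved, even for Gaussian noise of known variance $\tau^2>0$. Suppose that $f$ has a nonzero linear coefficient and a nonzero quadratic one, as in both models. The field $cf(x/c)$ has the orbit $cA(t)$. It has the same linear coefficients as $f$, and its quadratic coefficients are divided by $c$. Take $c=1+N^{-1/2}$, so that the ratio of the two chosen coefficients changes by an amount of order $N^{-1/2}$.

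Given $A(0)$, the likelihood ratio between the two series has second moment
\[
\exp\Big(\frac{(c-1)^2}{\tau^2}\sum_{k<N+J}|A(kT)|^2\Big)\le C .
\]
By the Cauchy--Schwarz inequality, an event of probability $\delta$ for the first system has probability at most $\sqrt{C\delta}$ for the second. So no estimator of the ratio has error $o_P(N^{-1/2})$ for both systems. The same inequality shows that ours has error $O_P(N^{-1/2})$ for both.

Two extensions are immediate. For polynomials of higher degree, $G$ depends only on the moments of the noise up to order $d$. If these are known, $\widehat v=G\widehat\theta/|G\widehat\theta|$ has the properties (i)--(iii) in any dimension under (H1) and (H2), and also (iv) if $\mu$ is not carried by a closed orbit. If the noise is stationary and $q$-dependent, we keep one sample in $q+1$. The retained errors are independent, and the results apply because they allow large sampling times.

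\section{Conclusion}

We have shown that a long chaotic record determines a quadratic model in three dimensions at almost every fixed sampling time, whatever the size and the law of the noise. One singular vector selects the terms and gives the ratios of their coefficients at the optimal rate. A second step recovers the unit of time.

The results are asymptotic, and they concern the exact flow in its stationary regime. We report no numerical experiment. The constants depend on the gap $\gamma$ in \eqref{gap}, for which we have no explicit bound. It may be small when $T$ is long compared with the correlation time.

Two questions remain open here. The first is the best rate for the unit of time when no coefficient is known: Theorem~\ref{scale} gives only consistency, and it requires a nonconvex minimization. The second is partial observation, since \eqref{psi} needs every coordinate on which the candidate terms depend.

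\begin{thebibliography}{99}
\bibitem{fullana} J.-M. Fullana, Nonlinear dynamical models from time series, arXiv:1407.8013 (2014).
\bibitem{baake} E. Baake, M. Baake, H. G. Bock and K. M. Briggs, Fitting ordinary differential equations to chaotic data, Phys. Rev. A \textbf{45}, 5524 (1992).
\bibitem{sindy} S. L. Brunton, J. L. Proctor and J. N. Kutz, Discovering governing equations from data by sparse identification of nonlinear dynamical systems, Proc. Natl. Acad. Sci. USA \textbf{113}, 3932 (2016).
\bibitem{wsindy} D. A. Messenger and D. M. Bortz, Asymptotic consistency of the WSINDy algorithm in the limit of continuum data, arXiv:2211.16000 (2022).
\bibitem{kuang} S. Kuang and X. Lin, Instrumental variables system identification with $L^p$ consistency, arXiv:2511.09024 (2025).
\bibitem{waives} H. Ruzayqat, D. M. Bortz and V. Duki\'c, Weak-form asymptotically-unbiased instrumental-variable estimation for SDEs, arXiv:2611.23951 (2026).
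\bibitem{mcgoff} K. McGoff, S. Mukherjee, A. Nobel and N. Pillai, Consistency of maximum likelihood estimation for some dynamical systems, Ann. Statist. \textbf{43}, 1 (2015).
\bibitem{botvinick} J. Botvinick-Greenhouse, R. Martin and Y. Yang, Invariant measures in time-delay coordinates for unique dynamical system identification, arXiv:2412.00589 (2024).
\bibitem{hansen} L. P. Hansen and J. A. Scheinkman, Back to the future: generating moment implications for continuous-time Markov processes, Econometrica \textbf{63}, 767 (1995).
\bibitem{bonomo} W. Bonomo and P. Varandas, A criterion for the triviality of the centralizer for vector fields and applications, arXiv:1903.07065 (2019).
\bibitem{leguil} M. Leguil, D. Obata and B. Santiago, On the centralizer of vector fields: criteria of triviality and genericity results, arXiv:1810.05085 (2018).
\bibitem{peligrad} M. Peligrad and W. B. Wu, Central limit theorem for Fourier transforms of stationary processes, Ann. Probab. \textbf{38}, 2009 (2010).
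\bibitem{gassiat} E. Gassiat, S. Le Corff and L. Leh\'ericy, Deconvolution with unknown noise distribution is possible for multivariate signals, Ann. Statist. \textbf{50}, 303 (2022).
\bibitem{tran} G. Tran and R. Ward, Exact recovery of chaotic systems from highly corrupted data, Multiscale Model. Simul. \textbf{15}, 1108 (2017).
\bibitem{shumaylov} Z. Shumaylov \emph{et al.}, When is a system discoverable from data? Discovery requires chaos, arXiv:2511.08860 (2025).
\bibitem{ruelle} D. Ruelle, An inequality for the entropy of differentiable maps, Bol. Soc. Brasil. Mat. \textbf{9}, 83 (1978).
\bibitem{ly} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms. Part II: Relations between entropy, exponents and dimension, Ann. of Math. \textbf{122}, 540 (1985).
\bibitem{tucker} W. Tucker, A rigorous ODE solver and Smale's 14th problem, Found. Comput. Math. \textbf{2}, 53 (2002).
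\bibitem{appv} V. Ara\'ujo, M. J. Pacifico, E. R. Pujals and M. Viana, Singular-hyperbolic attractors are chaotic, Trans. Amer. Math. Soc. \textbf{361}, 2431 (2009).
\bibitem{am} V. Ara\'ujo and I. Melbourne, Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor, Ann. Henri Poincar\'e \textbf{17} (2016), arXiv:1504.04316.
\end{thebibliography}

\end{document}
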